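\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\operatorname}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\Eq}{\mathsf{EqLR}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hF}{\hat{\mathcal{F}}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\fJ}{\mathfrak{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short route to the rays of the equivariant cone]{A Short Route to the Extremal Rays of the Equivariant Littlewood-Richardson Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

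\begin{document}

\begin{abstract}
We give a short proof of J.~Kiers's recursive description of the extremal rays of the equivariant Littlewood-Richardson cone, for any number of summands. The cone is an intersection of sums of the classical cone with orthants, and this reduces the equivariant step to checking one sign. The classical step, due to P.~Belkale, is reproved by restricting an invariant section to a pencil of flags. We also determine the rays lying on no Horn facet. For three or more summands there are more of them than in Kiers's preprint.
\end{abstract}

\maketitle

\section{Introduction}

In this note we reprove the theorem of J.~Kiers \cite{Ki} which produces the extremal rays of the equivariant Littlewood-Richardson cone from those of smaller cones. His argument rests on P.~Belkale's solution of the classical problem \cite{B2} and on a proposition of D.~Anderson, E.~Richmond, and A.~Yong about equivariant structure constants \cite[Proposition 2.1]{ARY}. We assume neither. We use only the inequalities defining the cones, the description of the classical cone by invariants, and standard facts about Schubert varieties and birational maps.

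The background is the problem of relating the spectra of Hermitian matrices with $A+B=C$. The answer is a polyhedral cone \cite{Kly,B1,KTW}, and its nonnegative part $\LR$ has as lattice points the indices of the nonzero Littlewood-Richardson coefficients \cite{KT}; see the survey \cite{Fu}. S.~Friedland \cite{Frie} and W.~Fulton \cite{Fu2} treated the relation $A+B\ge C$. Adding containment conditions gives the cone $\Eq$, which plays the same role for the equivariant cohomology of Grassmannians \cite{ARY}. Generators of the two lattice semigroups were asked for in \cite{Z} and \cite{RYY}, and the papers \cite{B2} and \cite{Ki} answer these questions over the rationals.

Kiers proves two things about each Horn facet of $\Eq$: it is the product of an explicit simplicial cone and a second cone, and the second cone is the image of an explicit induction map. He proves them separately, each time starting from the corresponding theorem of Belkale and verifying four families of inequalities. Three observations shorten this.
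\begin{enumerate}
\item $\Eq$ is an intersection of cones of the form $\LR+(\text{orthant})$. Given the classical case, the induction theorem then follows from one sign.
\item The product decomposition is a formal consequence of the induction theorem. So is the extremality of the explicit rays, which \cite{B2} obtains from Fulton's multiplicity one conjecture, proved in \cite{KTW}.
\item In the classical case, the coefficients in the induction formula are orders of vanishing of a rational section, and each can be read off on one projective line. The stacks and ramification divisors of \cite{B2} are not needed.
\end{enumerate}

Several ingredients are borrowed. Comparing a point of $\Eq$ with smaller points of $\LR$ is Kiers's idea, and the sign in (1) appears in his proof. For two summands, the existence of these smaller points is due to A.~Buch (see the footnote to \cite[Lemma 3]{Fu2}) and to \cite{ARY}; our proof of it follows the pattern of Fulton's induction in \cite[Theorem 3]{Fu2}. The divisors in \S\ref{classical} and the computation of their classes on pencils are Belkale's (see \cite{BK} for other groups). Extending an invariant section from a Levi subgroup by allowing poles, and locating a weight on a facet by evaluating at a fixed point, go back to N.~Ressayre \cite[\S4]{Res}.

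We fix notation in \S\ref{notation} and prove the classical case in \S\ref{classical}. A reader who grants Belkale's theorem, as \cite{Ki} does, may skip \S\ref{pencils} and \S\ref{proofclassical}. The main result is Theorem \ref{main}, and Theorem \ref{special} supplies the rays on no Horn facet. Together they cover \cite[Theorems 4.2, 4.5, 5.3]{Ki}. Two statements of \cite{Ki}, including part of the last of these, need correction when there are more than two summands, as we show in \S\ref{examples}. All references to \cite{Ki} are to the arXiv version; we have not compared it with the journal version.

\section{The cones and their inequalities}\label{notation}

Fix $s\ge3$, and write points of $(\R^r)^s$ as $x=(\lambda^1,\dots,\lambda^{s-1},\nu)$. Let $|\lambda|$ be the sum of the entries of $\lambda$, and let $\lambda\subseteq\mu$ mean that $\lambda_i\le\mu_i$ for all $i$. Let $\omega_k\in\R^r$ consist of $k$ ones followed by zeros. Spectra are listed in decreasing order.

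The cone $\Eq_r$ consists of the spectra $x$ of $r\times r$ Hermitian matrices $A_1,\dots,A_{s-1},C$ such that
$$
A_j\ge0,\qquad \lambda^j\subseteq\nu\quad(j<s),\qquad A_1+\dots+A_{s-1}\ge C.
$$
The cone $\LR_r$ is defined by $A_j\ge0$ and $A_1+\dots+A_{s-1}=C$. In that case $A_j\le C$, so $\lambda^j\subseteq\nu$. Thus $\LR_r$ is the face of $\Eq_r$ on which $\sum_{j<s}|\lambda^j|=|\nu|$.

\subsection{Horn inequalities}

Our flags decrease: $\C^r=F^1\supset\dots\supset F^{r+1}=0$. A subset $I=\{i_1<\dots<i_d\}$ of $[r]=\{1,\dots,r\}$ determines a partition $\tau(I)=(i_d-d,\dots,i_1-1)$ and a Schubert variety
$$
\Omega_I(F)=\{V\in\op{Gr}(d,\C^r) : \dim(V\cap F^b)\ge|I\cap[b,r]|\text{ for all }b\}
$$
of codimension $|\tau(I)|$. If equality holds for every $b$, we say that $V$ has \emph{position} $I$; such $V$ form the open cell. For a tuple $\bJ=(J_1,\dots,J_s)$ of $d$-element subsets, let $\langle\bJ\rangle$ be the intersection number of the $\Omega_{J_k}$. It is zero unless the codimensions add up to $d(r-d)$.

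A \emph{Horn datum} consists of $d$-element subsets $I_1,\dots,I_{s-1},K$ of $[r]$, where $1\le d<r$, with Littlewood-Richardson coefficient $c^{\tau(K)}_{\tau(I_1),\dots,\tau(I_{s-1})}=1$. To treat all $s$ components alike, we always put
$$
\lambda^s=(-\nu_r,\dots,-\nu_1),\qquad I_s=\{r+1-k : k\in K\},\qquad \bI=(I_1,\dots,I_s).
$$
By Poincar\'e duality the condition on the datum is $\langle\bI\rangle=1$. Its \emph{Horn functional} is
$$
h(x)=\sum_{j=1}^{s-1}\sum_{a\in I_j}\lambda^j_a-\sum_{k\in K}\nu_k=\sum_{j=1}^{s}\sum_{a\in I_j}\lambda^j_a .
$$

\begin{theorem}[\cite{Kly,B1,Fu2}]\label{horn}
The cone $\Eq_r$ is defined by the following conditions:
\begin{enumerate}
\item[(i)] $\lambda^1,\dots,\lambda^{s-1},\nu$ are weakly decreasing, and $\lambda^j_r\ge0$ for $j<s$;
\item[(ii)] $\sum_{j<s}|\lambda^j|\ge|\nu|$;
\item[(iii)] $h(x)\ge0$ for every Horn datum;
\item[(iv)] $\lambda^j\subseteq\nu$ for $j<s$.
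\end{enumerate}
The cone $\LR_r$ is defined by \textup{(i)}, \textup{(iii)}, and equality in \textup{(ii)}.
\end{theorem}

\subsection{Invariants}

Let $G=GL_r(\C)$ act diagonally on the variety $X$ of $s$-tuples $F=(F_1,\dots,F_s)$ of flags in $\C^r$. A lattice point $x$ gives the $G$-linearized line bundle
$$
L_x=\bigotimes_{j=1}^s\bigotimes_{b=1}^r\,(F_j^b/F_j^{b+1})^{\otimes\lambda^j_b}.
$$
By the Borel-Weil theorem, its space of sections is the tensor product of the irreducible representations with highest weights $\lambda^1,\dots,\lambda^s$ if these are weakly decreasing, and is zero otherwise. The usual link between spectra and tensor products therefore reads as follows.

\begin{theorem}[\cite{Kly}; see \cite{Fu}]\label{invariants}
A lattice point $x$ with $\lambda^j_r\ge0$ for $j<s$ lies in $\LR_r$ if and only if $L_{mx}$ has a nonzero $G$-invariant section for some $m\ge1$.
\end{theorem}

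\subsection{Splitting along a facet}

A Horn datum defines the \emph{Horn facets}
$$
\cF=\LR_r\cap\{h=0\},\qquad \hF=\Eq_r\cap\{h=0\}.
$$
Write $\lambda_I=(\lambda_{i_1},\dots,\lambda_{i_d})$ and $\bar I=[r]\setminus I$, and let $\pi$ be the linear isomorphism
$$
\pi(x)=\big((\lambda^1_{I_1},\dots,\lambda^{s-1}_{I_{s-1}},\nu_K),\ (\lambda^1_{\bar I_1},\dots,\lambda^{s-1}_{\bar I_{s-1}},\nu_{\bar K})\big).
$$
The next lemma is known (compare \cite[\S2]{Fu2} and \cite[Proposition 4.4]{Ki}). We prove it by the equality case of the Hersch-Zwahlen trace estimate.

\begin{lemma}\label{split}
$\pi(\hF)\subseteq\LR_d\times\Eq_{r-d}$.
\end{lemma}

\begin{proof}
Take matrices realizing $x\in\hF$ and put $A_s=-C$, so that $P=A_1+\dots+A_s\ge0$. Choose an orthonormal eigenbasis of each $A_j$. Let $F_j^b$ be spanned by the vectors for $\lambda^j_b,\dots,\lambda^j_r$, and let $\Pi_j^b$ be the orthogonal projection onto it. Since $\langle\bI\rangle\ne0$, some $V$ lies in every $\Omega_{I_j}(F_j)$. With $\op{tr}_V$ denoting the trace of the compression to $V$, we have
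$$
A_j=\lambda^j_1\op{Id}-\sum_{b=2}^r(\lambda^j_{b-1}-\lambda^j_b)\Pi_j^b,\qquad
\op{tr}_V\Pi_j^b\ \ge\ \dim(V\cap F_j^b)\ \ge\ |I_j\cap[b,r]|.
$$
Hence $\op{tr}_VA_j\le\sum_{a\in I_j}\lambda^j_a$, and $0\le\op{tr}_VP\le h(x)=0$. So $P$ vanishes on $V$, and both displayed inequalities are equalities whenever $\lambda^j_{b-1}>\lambda^j_b$. The first equality says that $\Pi_j^b$ preserves $V$, and the second gives its rank there. Thus $A_j$ preserves $V$ and has spectrum $\lambda^j_{I_j}$ on it.

Now restrict the matrices to $V$ and to $V^\perp$. Only the containments on $V^\perp$ remain to be checked. For $j<s$ we have $\tau(I_j)\subseteq\tau(K)$, because the Littlewood-Richardson coefficient is nonzero. So $I_j$ is termwise at most $K$, and $\bar I_j$ is termwise at least $\bar K$. This gives $\lambda^j_{\bar I_j}\subseteq\lambda^j_{\bar K}\subseteq\nu_{\bar K}$.
\end{proof}

\section{Belkale's rays and the classical induction}\label{classical}

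\subsection{The formulas}

Fix a Horn datum. For $j\in[s]$ and $a\in[r-1]$, put
$$
\delta_{j,a}(x)=\lambda^j_a-\lambda^j_{a+1}.
$$
Let $\sigma_a$ be the transposition of $a$ and $a+1$, and let $\sigma_{j,a}$ apply it to the $j$th set of a tuple. It raises the codimension $|\tau(I)|$ by one if $a\in I$ and $a+1\notin I$, lowers it by one if $a\notin I$ and $a+1\in I$, and otherwise fixes $I$. The set of \emph{type I data} is
$$
\fJ=\{(j,a)\in[s]\times[r-1] : a\in I_j,\ a+1\notin I_j\}.
$$

\begin{definition}
For $(j,a)\in\fJ$, let $\rho_{j,a}$ be the unique point which has $\lambda^k_r=0$ for $k<s$, gives equality in (ii), and satisfies
$$
\delta_{k,b}(\rho_{j,a})=\langle\sigma_{k,b}\,\sigma_{j,a}\bI\rangle\qquad\text{for all }(k,b)\in[s]\times[r-1].
$$
Define a linear map $p$ on $(\R^r)^s$ by
$$
p(x)=x-\sum_{(j,a)\in\fJ}\delta_{j,a}(x)\,\rho_{j,a}.
$$
\end{definition}

The $\rho_{j,a}$ are the points $r(j,a)$ of \cite[\S3.2]{Ki}, our index $(s,a)$ being $(s,r+1-a)$ there. Wherever that recipe prescribes a zero difference, the bracket vanishes for degree reasons. Likewise $p$ is given by the formula for $\hat p_2$ in \cite[Lemma 4.6]{Ki}.

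Two distinct type I data together raise the codimension by two, while $\sigma_{j,a}^2=1$. Hence, for $(j,a),(k,b)\in\fJ$,
\begin{equation}\label{dual}
\delta_{k,b}(\rho_{j,a})=\begin{cases}1&\text{if }(k,b)=(j,a),\\0&\text{otherwise.}\end{cases}
\end{equation}
So the $\rho_{j,a}$ are linearly independent, and $p$ is the projection along their span onto the subspace where $\delta_{j,a}=0$ for all $(j,a)\in\fJ$.

\begin{theorem}[Belkale]\label{belkale}
Each $\rho_{j,a}$ is a lattice point of $\cF$, and
$$
p\big(\pi^{-1}(\LR_d\times\LR_{r-d})\big)\subseteq\LR_r .
$$
\end{theorem}

\subsection{Pencils of flags}\label{pencils}

The \emph{$b$-pencil} through a flag $F$ is the projective line of flags that differ from $F$ at most in $F^{b+1}$.

\begin{lemma}\label{pencil}
Let $\ell$ be the $b$-pencil through $F$.
\begin{enumerate}
\item[(a)] The variety $\Omega_I$ is constant along $\ell$ unless $b\notin I$ and $b+1\in I$.
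\item[(b)] Suppose $V$ has position $I$ for $F$, with $b\in I$ and $b+1\notin I$. Exactly one member of $\ell$ gives $V$ position $\sigma_bI$. All the others give it position $I$, and induce the same flags on $V$ and on $\C^r/V$ as $F$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The condition on $V\cap F^{b+1}$ follows from the one on $V\cap F^b$ if $b\in I$, and from the one on $V\cap F^{b+2}$ if $b+1\notin I$.

(b) The image of $V\cap F^b$ in the plane $F^b/F^{b+2}$ is a line. The exceptional member is the one for which $F^{b+1}/F^{b+2}$ is this line. For the others, $V\cap F^{b+1}=V\cap F^{b+2}$ and $V+F^{b+1}=V+F^b$.
\end{proof}

A \emph{$(k,b)$-pencil} in $X$ is obtained by moving $F_k$ in its $b$-pencil and fixing the other flags. The degree of $L_x$ on it is $\delta_{k,b}(x)$, and these degrees identify $\op{Pic}X$ with $\mathbb{Z}^{s(r-1)}$. The $(k,b)$-pencils are the fibers of a $\mathbb{P}^1$-bundle, so a general one misses any given subvariety of codimension at least two.

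\subsection{Proof of Theorem \ref{belkale}}\label{proofclassical}

For a tuple $\bJ$, let
$$
Y_\bJ=\{(V,F)\in\op{Gr}(d,\C^r)\times X : V\in\Omega_{J_k}(F_k)\text{ for all }k\}.
$$
This fibers over the Grassmannian with fiber a product of Schubert varieties. So it is irreducible, of dimension $\dim X+d(r-d)-\sum_k|\tau(J_k)|$. By Kleiman's theorem \cite{Kl}, Schubert varieties for general flags meet transversally, and zero-dimensional intersections lie in the open cells. As $\langle\bI\rangle=1$, the projection $q:Y_\bI\to X$ is therefore birational. By Zariski's main theorem, its fibers are connected, and it is an isomorphism over an open set $U$ whose complement has codimension at least two.

Let $Y^\circ\subset Y_\bI$ be the open set where $V$ has position $I_k$ for every $k$. Its complement is the union of the divisors $Y_{\sigma_{j,a}\bI}$ for $(j,a)\in\fJ$. Put $D_{j,a}=q_*[Y_{\sigma_{j,a}\bI}]$.

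\smallskip
\noindent\emph{Step 1: $D_{j,a}$ is a prime divisor, cut out by an invariant section $g_{j,a}$ of $L_{\rho_{j,a}}$.}

Let $\bJ=\sigma_{j,a}\bI$, and let $\ell$ be a general $(k,b)$-pencil. By Kleiman's theorem, $D_{j,a}\cdot\ell$ is the number of pairs $(V,F)\in Y_\bJ$ with $F\in\ell$.

Suppose $b\notin J_k$ and $b+1\in J_k$. Then $\Omega_{J_k}\subset\Omega_{\sigma_bJ_k}$, and the larger variety is constant along $\ell$. So $V$ must be one of the $\langle\sigma_{k,b}\bJ\rangle$ solutions of the Schubert problem $\sigma_{k,b}\bJ$. By Lemma \ref{pencil}(b), each solution occurs for exactly one $F\in\ell$. In all other cases $\Omega_{J_k}$ is itself constant along $\ell$, and both the count and the bracket vanish because the codimensions are too large. Hence
$$
D_{j,a}\cdot\ell=\langle\sigma_{k,b}\bJ\rangle=\delta_{k,b}(\rho_{j,a}).
$$
By \eqref{dual} one of these numbers is $1$. So $D_{j,a}$ is the prime divisor $q(Y_\bJ)$, and different type I data give different divisors.

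Choose a lattice point $x$ with $L_x\cong\mathcal{O}(D_{j,a})$ and $\lambda^k_r=0$ for $k<s$. Since $D_{j,a}$ is $G$-stable, $G$ scales its equation $g_{j,a}$ by a power of the determinant. After adding an integer multiple of $\omega_r$ to $\nu$, we may assume that $g_{j,a}$ is invariant. Invariance under scalar matrices gives equality in (ii), so $x=\rho_{j,a}$. By Theorem \ref{invariants}, $\rho_{j,a}\in\LR_r$.

\smallskip
\noindent\emph{Step 2: $h(\rho_{j,a})=0$.}

Take a general $F\in X$, with $q^{-1}(F)=\{(V,F)\}$. Choose a complement $W$ to $V$, and define $\tilde F\in X$ by
$$
\tilde F_k^b=(F_k^b\cap V)\oplus\big((F_k^b+V)\cap W\big).
$$
The tuples $F$ and $\tilde F$ give $V$ the same positions, and induce the same flags on $V$ and $\C^r/V$. The tangent space at $V$ to the $k$th Schubert cell is
$$
\{\phi\in\op{Hom}(V,\C^r/V) : \phi(V\cap F_k^b)\subseteq(F_k^b+V)/V\text{ for all }b\},
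$$
which depends only on these data. So the intersection at $V$ is still transverse for $\tilde F$. By connectedness, $q^{-1}(\tilde F)$ is the single point $(V,\tilde F)\in Y^\circ$, and therefore $g_{j,a}(\tilde F)\ne0$.

The element of $G$ acting by $t$ on $V$ and by $1$ on $W$ fixes $\tilde F$, and it acts on the fiber of any $L_x$ there by $t^{h(x)}$. Since $g_{j,a}$ is invariant, $h(\rho_{j,a})=0$.

\smallskip
\noindent\emph{Step 3: $p(y)\in\LR_r$ for $y=\pi^{-1}(u,v)$, where $u\in\LR_d$ and $v\in\LR_{r-d}$.}

The cones are rational and $p$ is linear. So we may assume that $u,v$ are lattice points and that $L_u,L_v$ have nonzero invariant sections $f',f''$. Being invariant, these can be evaluated on flags in any vector spaces of dimensions $d$ and $r-d$.

At $(V,F)\in Y^\circ$, the line $F_k^b/F_k^{b+1}$ is canonically a graded piece of the induced flag on $V$ if $b\in I_k$, and of the induced flag on $\C^r/V$ otherwise. Evaluating $f'\otimes f''$ on the induced flags thus gives an invariant section $f$ of $q^*L_y$ over $Y^\circ$. It is nonzero, since all tuples of flags on $V$ and $\C^r/V$ are induced from direct sums.

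View $f$ as a rational section of $L_y$ on $X$. It is regular on $U\setminus D$, where $D=\bigcup D_{j,a}$. Hence
$$
\op{div}f=E+\sum_{\fJ}n_{j,a}D_{j,a},
$$
where $E$ is effective and has no component in $D$. Then $f\prod g_{j,a}^{-n_{j,a}}$ is a regular invariant section of $L_z$ with divisor $E$, where
$$
z=y-\sum_{\fJ}n_{j,a}\rho_{j,a}.
$$
For $k<s$, the $k$th components of $z$ and $y$ have the same last entry, which is nonnegative. So $z\in\LR_r$ by Theorem \ref{invariants}.

It remains to show that $z=p(y)$, that is, that $\delta_{j,a}(z)=0$ for $(j,a)\in\fJ$. Take a general $(V,F)\in Y^\circ$, so that $f(F)\ne0$, and let $\ell$ be the $(j,a)$-pencil through $F$. It lies in $U$ and misses $E\cap D$, which has codimension at least two. By Lemma \ref{pencil}, the subspace $V$ solves the Schubert problem $\bI$ all along $\ell$, and the induced flags are constant on $\ell\setminus D$. So $f$ has no zero on $\ell\setminus D$. Thus $\ell$ misses $E$, and $\delta_{j,a}(z)=E\cdot\ell=0$. \qed

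\section{Passing to the equivariant cone}\label{equivariant}

For $k<s$, let $N_k\subset(\R^r)^s$ be the orthant of points $(\lambda^1,\dots,\lambda^{s-1},\nu)$ with nonnegative entries and $\lambda^k=\nu=0$.

\begin{proposition}\label{intersection}
$\displaystyle\Eq_r=\bigcap_{k=1}^{s-1}(\LR_r+N_k)$.
\end{proposition}

\begin{proof}
Adding an element of $N_k$ to a point of $\LR_r$ preserves (ii) and (iii). It also preserves the parts of (i) and (iv) that involve only $\lambda^k$ and $\nu$. So a point of the intersection satisfies all of (i)--(iv).

Conversely, fix $k$ and $x\in\Eq_r$. We show that $x\in\LR_r+N_k$ by induction on $r$. Multiply all the $\lambda^j$ with $j\ne k$, $j<s$, by the least $t\in[0,1]$ that keeps the point in $\Eq_r$. This subtracts an element of $N_k$, so we may replace $x$ by the result.

Now one of the inequalities in (ii) or (iii) is an equality. If $t>0$, this follows from minimality, since scaling down preserves (i) and (iv). If $t=0$, then (ii) reads $|\lambda^k|\ge|\nu|$, which is an equality by (iv).

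If (ii) is an equality, as it must be when $r=1$, then $x\in\LR_r$. Otherwise $x$ lies on a Horn facet, and $\pi(x)=(u,v)\in\LR_d\times\Eq_{r-d}$ by Lemma \ref{split}. By induction there is $v'\in\LR_{r-d}$ with $v-v'\in N_k$. Direct sums of matrices realizing $u$ and $v'$ give a point $x'\in\LR_r$, whose components are those of $\pi^{-1}(u,v')$ sorted into decreasing order. Sorting preserves entrywise inequalities and does not change $\lambda^k$ or $\nu$. Hence $x-x'\in N_k$.
\end{proof}

Fix a Horn datum again, and set
$$
\cF_1=\sum_{(j,a)\in\fJ}\R_{\ge0}\,\rho_{j,a},\qquad
\hF_2=\{x\in\hF : \delta_{j,a}(x)=0\text{ for all }(j,a)\in\fJ\}.
$$
By \eqref{dual} and Theorem \ref{belkale}, $\cF_1$ is a simplicial subcone of $\cF\subseteq\hF$.

\begin{theorem}[Kiers]\label{main}~
\begin{enumerate}
\item[(I)] The linear map $\widehat{\op{Ind}}=p\circ\pi^{-1}$ sends $\LR_d\times\Eq_{r-d}$ onto $\hF_2$.
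\item[(II)] Addition $\cF_1\times\hF_2\to\hF$ is an isomorphism of cones, and a bijection on lattice points.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $y=\pi^{-1}(u,v)$ with $u\in\LR_d$ and $v\in\Eq_{r-d}$, and fix $k<s$. Applying Proposition \ref{intersection} to $v$, we can write $y=y'+n$, where $y'\in\pi^{-1}(\LR_d\times\LR_{r-d})$, and $n\in N_k$ vanishes at every position $(j,a)$ with $a\in I_j$. In particular $\delta_{j,a}(n)\le0$ for $(j,a)\in\fJ$. So Theorem \ref{belkale} gives
$$
p(y)=\Big(p(y')+\sum_{\fJ}|\delta_{j,a}(n)|\,\rho_{j,a}\Big)+n\ \in\ \LR_r+N_k .
$$
As $k$ was arbitrary, $p(y)\in\Eq_r$. Moreover $h(p(y))=h(y)=0$, because $h(\rho_{j,a})=0$ and $u$ gives equality in (ii). By \eqref{dual}, $p(y)\in\hF_2$.

By Lemma \ref{split}, every point of $\hF$ is such a $y$. Since $p$ fixes $\hF_2$ pointwise, this proves (I). It also shows that $p(\hF)\subseteq\hF_2$. For $x\in\hF$ we have $x-p(x)=\sum_\fJ\delta_{j,a}(x)\rho_{j,a}\in\cF_1$ by (i). So $x\mapsto(x-p(x),p(x))$ is inverse to addition, and it preserves lattice points. This proves (II).
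\end{proof}

Consequently the extremal rays of $\Eq_r$ on $\hF$ are the rays through the $\rho_{j,a}$ together with the extremal rays of $\hF_2$. Each of the latter is spanned by $\widehat{\op{Ind}}(u,0)$ or $\widehat{\op{Ind}}(0,v)$, with $u$ extremal in $\LR_d$ or $v$ extremal in $\Eq_{r-d}$. The rays of $\LR_d$ are among those of $\Eq_d$, so this is a recursion on $r$.

\section{The remaining rays}\label{remaining}

To complete the recursion we need the case $r=1$ and the rays on no Horn facet. For integers $1\le m\le r$ and $0\le k_1,\dots,k_{s-1}\le m$, put
$$
\omega(\mathbf{k},m)=(\omega_{k_1},\dots,\omega_{k_{s-1}},\omega_m),\qquad \kappa=k_1+\dots+k_{s-1}.
$$

\begin{theorem}\label{special}~
\begin{enumerate}
\item[(I)] The point $\omega(\mathbf{k},m)$ lies in $\Eq_r$ if and only if $\kappa\ge m$, and it then spans an extremal ray. For $r=1$ there are no other extremal rays.
\item[(II)] For $r\ge2$, the extremal rays on no Horn facet are exactly those spanned by the $\omega(\mathbf{k},m)$ with
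$$
\kappa\ge r\qquad\text{and}\qquad \kappa-k_j\ge m\ \text{ for all }j<s.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $O$ be the cone defined by (i) and (iv) alone. Its slice $\nu_1=1$ is an order polytope \cite{St}. This slice lies in the unit cube, so its $0/1$ points, which are the $\omega(\mathbf{k},m)$, are vertices. Conversely, $x=\int_0^{\nu_1}\mathbf{1}_{x>t}\,dt$ expresses any $x\in O$ as a nonnegative combination of them. So they span precisely the extremal rays of $O$. In particular:
\begin{itemize}
\item[$(*)$] an extremal point $x$ of $\Eq_r$ at which (ii) and (iii) are strict is a multiple of some $\omega(\mathbf{k},m)$, since $\Eq_r$ and $O$ agree near $x$.
\end{itemize}

(I) The condition $\kappa\ge m$ is (ii). If it holds, take for the $A_j$ coordinate projections of ranks $k_j$ whose images together span $\C^m$, and for $C$ the projection onto $\C^m$. A point extremal in $O$ is extremal in the subcone $\Eq_r$. For $r=1$, the rays of $\LR_1$ are the $\omega(\mathbf{k},1)$ with $\kappa=1$, and $(*)$ accounts for the rest.

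(II) The Horn data with $d=1$ give Weyl's inequalities
\begin{equation}\label{weyl}
\sum_{j<s}\lambda^j_{e_j+1}\ge\nu_{e+1}\qquad(e_j\ge0,\ \ e=e_1+\dots+e_{s-1}<r).
\end{equation}
Let $x$ span an extremal ray on no Horn facet, and suppose first that $x\in\LR_r$. Pick $j<s$ with $\lambda^j\ne0$. Let $w$ have $j$th component $\lambda^j$, last component $(|\lambda^j|/r)\,\omega_r$, and zeros elsewhere. By Theorem \ref{horn}, $x\pm\epsilon w\in\LR_r$ for small $\epsilon$, so $x$ is proportional to $w$. Then only one summand is nonzero, so $\nu=\lambda^j$ and \eqref{weyl} is an equality for $e=0$, a contradiction. Hence (ii) is strict, and by $(*)$ we may take $x=\omega(\mathbf{k},m)$.

It remains to decide when this point lies on a Horn facet. If $\kappa<r$, then \eqref{weyl} is an equality for $e_i=k_i$. If $\kappa-k_j<m$, it is an equality for $e_j=0$ and $e_i=k_i$ $(i\ne j)$.

Conversely, suppose that $\kappa-k_j\ge m$ for all $j<s$, and that $h(x)=0$ for some Horn datum. By (I), replacing $\omega_{k_j}$ by $0$ keeps the point in $\Eq_r$. This lowers $h$ by $|I_j\cap[k_j]|$, so that intersection is empty and $|\tau(I_j)|\ge dk_j$. As in \cite[\S5.1]{Ki}, we now compare degrees:
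$$
d\kappa\le\sum_{j<s}|\tau(I_j)|=|\tau(K)|\le d(r-d).
$$
Thus $\kappa<r$.
\end{proof}

\begin{corollary}\label{diagonal}
Each $(\omega_m,\dots,\omega_m)$ spans an extremal ray, which lies on no Horn facet exactly when $m\ge r/(s-1)$. For $s=3$, every extremal ray at which \textup{(ii)} and \textup{(iii)} are strict is of this form.
\end{corollary}

\begin{proof}
For $r\ge2$, the conditions $\kappa-k_j\ge m$ hold when all $k_j=m$, and for $s=3$ they force $k_1=k_2=m$. The case $r=1$ is immediate from Theorem \ref{special}(I).
\end{proof}

\section{An example and two counterexamples}\label{examples}

\subsection{Running the recursion}

Take $s=3$, $r=2$, and the facet $\lambda^1_1+\lambda^2_1=\nu_1$, so that $\bI=(\{1\},\{1\},\{2\})$. Then
$$
\rho_{1,1}=(1,0;\,0,0;\,1,0),\qquad \rho_{2,1}=(0,0;\,1,0;\,1,0).
$$
For the ray $v=(1;1;1)$ of $\Eq_1$ we get $y=\pi^{-1}(0,v)=(0,1;\,0,1;\,0,1)$, and
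$$
\widehat{\op{Ind}}(0,v)=y+\rho_{1,1}+\rho_{2,1}=(1,1;\,1,1;\,2,1).
$$
This is the one ray of $\Eq_2$ in the table of \cite[\S6.2]{Ki} that is not spanned by a $0/1$ vector.

\subsection{Three or more summands}

The proofs of the facet theorems in \cite{Ki} use his Proposition 4.1, which asserts that a point of $\Eq_r$ can be moved into $\LR_r$ by shrinking any one $\lambda^j$. This is true for $s=3$. It fails for $s=4$ and $r=1$ at the point $(1;1;1;1)$, where the shrunken entry would have to be $-1$. Proposition \ref{intersection} keeps one $\lambda^k$ fixed and shrinks all the others. It holds for every $s$, so the facet theorems stand as stated.

Finally, \cite[Theorem 5.3(I)]{Ki} asserts the second sentence of Corollary \ref{diagonal} for every $s$. For $s=4$ and $r=2$, consider
$$
(1,0;\ 1,1;\ 1,1;\ 1,1).
$$
It is extremal by Theorem \ref{special}(I), and (ii) reads $5>2$. In each Horn inequality the $\lambda^j$ contribute at least $2$ and $\nu$ contributes $1$, so (iii) is strict as well. Yet its components are not all equal. Theorem \ref{special}(II) gives the full list of such rays.

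\end{document}
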